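\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{remark}
\newtheorem{rmr}[thr]{Remark}

\newcommand{\cA}{\mathbb A}\newcommand{\cC}{\mathbb C}\newcommand{\cF}{\mathbb F}
\newcommand{\cL}{\mathbb L}\newcommand{\cN}{\mathbb N}\newcommand{\cQ}{\mathbb Q}
\newcommand{\cR}{\mathbb R}\newcommand{\cZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\lM}{\mathcal M}\newcommand{\lH}{\mathcal H}\newcommand{\lR}{\mathcal R}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\ze}{\zeta}\newcommand{\Om}{\Omega}\newcommand{\eps}{\varepsilon}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\mL}{(-\cL^{\frac12})}
\DeclareMathOperator{\Exp}{Exp}\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
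\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hilb}{Hilb}\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Effectivity of motivic DT invariants]{Effectivity of motivic Donaldson-Thomas invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Q,W)$ be a quiver with a potential that admits a cut. We express the virtual motive of a fine moduli space of stable modules over its Jacobian algebra as a sum, without cancellations, of ordinary motives of moduli spaces of graded modules. For symmetric $Q$, every Donaldson-Thomas invariant with an indivisible dimension vector is therefore, up to normalization, the class of an algebraic variety. This is a corrected form of Mozgovoy's positivity conjecture, and it is sharp: under the hypotheses of that conjecture every variety occurs, and for divisible dimension vectors the invariant can have a negative number of points over a finite field. For arbitrary dimension vectors we prove that the Donaldson-Thomas invariants determine when semistable modules exist. We apply these results to Kac polynomials and to McKay quivers.
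\end{abstract}
\maketitle

\section{Introduction}
Our aim is to find out in what sense the motivic Donaldson-Thomas invariants of a quiver with potential $(Q,W)$ are positive. Throughout, we assume that there is a cut, that is, a set of arrows $I$ such that every term of $W$ has degree one in $I$. The Jacobian algebra $J=J_{Q,W}$ is then graded, with the arrows of $I$ in degree one and the other arrows in degree zero.

Mozgovoy \cite{mckay} showed that the DT invariants $\Om_\al$ of a loop double quiver are the polynomials of Kac \cite{kac}. He conjectured \cite[\S5]{mckay} that, for any symmetric quiver with a potential admitting two disjoint cuts, $\Om_\al$ is a Laurent polynomial in $-\cL^{\frac12}$ with non-negative coefficients. This holds for the zero potential by Efimov \cite{efimov}, and for loop double quivers by Hausel, Letellier and Rodriguez-Villegas \cite{hlv} (see also Davison \cite{davison}). It does not hold in general. The factor $2\cL-1$ in the invariants of quantum affine $3$-space, computed by Cazzaniga, Morrison, Pym and Szendr\H oi \cite{cmps}, already contradicts it.

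Kac polynomials are positive in another sense as well: they count objects. In particular they are non-zero exactly when these objects exist. For a general potential nothing of this kind is visible from the definition, which takes the difference of two fibers of a function and then a plethystic logarithm. We will see that this second kind of positivity is the one that generalizes. The reason is the following formula (see Theorem \ref{thr:main}).

\begin{thr}\label{A}
Let $(Q,W)$ be any quiver with a potential and a cut, and let $\ze$ be an $\al$-generic stability parameter. The moduli space of $\ze$-stable $J$-modules of dimension $\al$ has virtual motive
$$[\lM_\ze(J,\al)]_\vir=\mL^{\chi(\al,\al)-1}\sum_{\be}\cL^{d(\be)}[N_\be].$$
Here $\be$ runs over the graded dimension vectors refining $\al$, up to shift, $N_\be$ is the variety of stable $J$-modules admitting a grading of dimension $\be$, and $d(\be)\ge0$ is the quadratic form \eqref{eq:d}.
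\end{thr}

The varieties $N_\be$ can be singular, reducible and non-compact. Nevertheless they enter the formula through their ordinary motives. The theorem covers framed moduli spaces, in particular those that define non-commutative DT invariants.

Call a class \emph{effective} if it has the form $\cL^m[X]$ for a variety $X$ and $m\in\cZ$. We work over $\cC$ or over a finite field, where classes of varieties are replaced by their numbers of points. The next result combines Corollary \ref{crl:eff} with Theorems \ref{thr:all} and \ref{thr:neg}.

\begin{thr}\label{B}
Consider symmetric quivers with potentials $(Q,W)$, and put $\Om^\circ_\al=\mL^{-\chi(\al,\al)}\Om_\al$.
\begin{enumerate}
\item If $(Q,W)$ has a cut and $\al$ is indivisible, then $\Om^\circ_\al$ is effective. It is non-zero if and only if there is a $\ze$-stable $J$-module of dimension $\al$ for one, equivalently every, $\al$-generic $\ze$.
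\item Up to a power of $\cL$, every effective class equals $\Om^\circ_\al$ for some $(Q,W)$ with two disjoint cuts and some indivisible $\al$.
\item Over any finite field $\cF_q$ of odd order, there is a one-vertex quiver with a potential and two disjoint cuts for which the value of $\Om^\circ_2$ at $\cF_q$ is negative.
\end{enumerate}
\end{thr}

Although effectivity fails for divisible dimension vectors, the link between invariants and existence of modules survives (see Theorem \ref{thr:exist}).

\begin{thr}\label{C}
Let $(Q,W)$ be any quiver with a potential and a cut, let $\ze$ be generic, and let $\al\ne0$ be any dimension vector. A $\ze$-semistable $J$-module of dimension $\al$ exists if and only if $\al$ is a sum of vectors $\ga$ proportional to $\al$ with $\Om^\ze_\ga\neq0$. If $Q$ is symmetric, this condition is independent of $\ze$.
\end{thr}

Two limitations should be stated. These results do not give a new proof of the Kac positivity conjecture for divisible dimension vectors. Also, the example in Theorem \ref{B}(3) uses the Galois action, and we do not know whether effectivity can fail over $\cC$.

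The proof of Theorem \ref{A} is short and combines two known tools. The first is the dimensional reduction of Behrend, Bryan and Szendr\H oi \cite{bbs}, Morrison \cite{morrison} and Nagao \cite{nagao}. It computes the virtual motive of the stack of all modules, on which the potential is linear along the fibers of a vector bundle. Imposing stability destroys this bundle. The second tool is the Bia\l ynicki-Birula decomposition, which was used in \cite{bbs} to identify the motivic vanishing cycle with a difference of two fibers. Our observation is that linearity is restored on every attracting set of the moduli space of stable representations.

Torus actions \emph{preserving} the potential lead to different formulas, due to Maulik (see \cite[\S5.3]{bjm}) and Descombes \cite{descombes}, in which the fixed loci still carry vanishing cycles. For loop double quivers, Theorem \ref{A} specializes to a formula of Crawley-Boevey and Van den Bergh \cite{cbvdb}. On the level of Euler numbers it is close to the results of Jiang and Thomas \cite{jt} on shifted cotangent bundles and of Maulik and Thomas \cite{mt} on local K3 surfaces.

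Section \ref{sec:prelim} fixes the notation for motives, quiver moduli and DT invariants. Section \ref{sec:weight} treats functions of weight one on smooth varieties. In Section \ref{sec:graded} we apply this to quiver moduli and prove effectivity. In Section \ref{sec:framed} we use framed representations to prove Theorem \ref{C}. Section \ref{sec:sharp} contains the examples showing sharpness, and Section \ref{sec:mckay} the applications to Kac polynomials and McKay quivers.

\section{Preliminaries}\label{sec:prelim}
\subsection{Coefficient rings}
The ground field $k$ is $\cC$ or $\cF_q$. A variety is a reduced separated $k$-scheme of finite type, possibly empty. Statements about existence of modules refer to modules over $\bar k$. Let $\cL=[\cA^1]$. Our invariants take values in the following $\lambda$-ring $\lR$, which receives a homomorphism from $K_0(\mathrm{Var}_k)$.

If $k=\cC$, then $\lR$ is the ring used in \cite[\S2.1]{mckay}: the Grothendieck ring of Chow motives, with $\cL^{-\frac12}$ adjoined and completed with respect to $\cL^{-1}$. If $k=\cF_q$, then $\lR=\prod_{n\ge1}\cR$, with
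$$[X]=(\#X(\cF_{q^n}))_{n\ge1},\qquad \cL^{\frac12}=(q^{n/2})_{n\ge1},\qquad \psi_m(c)_n=c_{mn}.$$
The first component of an element is called its value at $\cF_q$. In both cases the Adams operations satisfy $\psi_m(\cL^{\frac12})=\cL^{\frac m2}$, and the elements $\cL^n-1$, $n\ge1$, are invertible. A morphism of varieties that is bijective on $\bar k$-points induces an equality of their classes in $\lR$. We extend $\psi_m$ to power series by $\psi_m(y^\al)=y^{m\al}$ and use the mutually inverse maps
$$\Exp(f)=\exp\Big(\sum_{m\ge1}\frac{\psi_m(f)}m\Big),\qquad
\Log(f)=\sum_{m\ge1}\frac{\mu(m)}m\psi_m\log(f),$$
where $\mu(m)$ is the M\"obius function.

\begin{rmr}\label{rmr:eff}
A finite sum $\sum_j\cL^{m_j}[X_j]$ is effective, as it equals $\cL^m[\coprod_jX_j\times\cA^{m_j-m}]$ for $m=\min m_j$. It vanishes only if all $X_j$ are empty. Indeed, a non-empty variety over $\cF_q$ has a point over some finite extension. A non-empty variety $X$ over $\cC$ has virtual Poincar\'e polynomial of degree $2\dim X$, whose leading coefficient is the number of components of maximal dimension.
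\end{rmr}

Let $\Gm$ act on a variety $X$. A function $f:X\to\cA^1$ has \emph{weight one} if $f(tx)=tf(x)$. For such a function we put
$$\Phi(X,f)=[f^{-1}(0)]-[f^{-1}(1)]\in K_0(\mathrm{Var}_k).$$
If $g:Y\to\cA^1$ also has weight one, then
\begin{equation}\label{eq:TS}
\Phi(X\times Y,f+g)=\Phi(X,f)\,\Phi(Y,g).
\end{equation}
To see this, write $X_c=f^{-1}(c)$ and $Y_c=g^{-1}(c)$. The action identifies $X\setminus X_0$ with $\Gm\times X_1$, and similarly for $Y$. Hence the fibers of $f+g$ over $0$ and $1$ have classes
$$[X_0][Y_0]+(\cL-1)[X_1][Y_1],\qquad [X_0][Y_1]+[X_1][Y_0]+(\cL-2)[X_1][Y_1].$$

\subsection{Quivers with cuts}
Let $Q$ be a finite quiver with Euler form
$$\chi(\al,\be)=\sum_{i\in Q_0}\al_i\be_i-\sum_{a:i\to j}\al_i\be_j.$$
Paths are composed like linear maps. Let $W$ be a potential, that is, a finite linear combination of cycles, and let $J=kQ/(\partial_aW,\ a\in Q_1)$. We fix a cut $I\subset Q_1$ and put $\wt(a)=1$ for $a\in I$ and $\wt(a)=0$ otherwise. Thus every term of $W$ has weight one.

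The group $G_\al=\prod_i\GL_{\al_i}$ acts on $R(\al)=\bigoplus_{a:i\to j}\Hom(k^{\al_i},k^{\al_j})$. There is a commuting action of $\Gm$ given by
\begin{equation}\label{eq:action}
(tM)_a=t^{\wt(a)}M_a .
\end{equation}
The function $w(M)=\tr W(M)$ is $G_\al$-invariant and has weight one. Its differential is $dw_M(\xi)=\sum_a\tr(\partial_aW(M)\xi_a)$, so its critical points are the $J$-modules.

Given $\ze\in\cR^{Q_0}$, the slope of $\al\ne0$ is $\mu_\ze(\al)=\ze\cdot\al/|\al|$, where $|\al|=\sum\al_i$. A representation is $\ze$-semistable (resp.\ stable) if its non-zero proper subrepresentations have slope at most (resp.\ less than) its own. Let $R_\ze(\al)\subset R(\al)$ be the open set of semistable representations. It is preserved by \eqref{eq:action}.

We say that $\ze$ is \emph{$\al$-generic} if $\mu_\ze(\ga)\neq\mu_\ze(\al)$ for all $0<\ga<\al$. This forces $\al$ to be indivisible. We say that $\ze$ is \emph{generic} if dimension vectors of equal slope are proportional. This holds, for example, if the $\ze_i$ are linearly independent over $\cQ$. A generic $\ze$ is $\al$-generic for all indivisible $\al$.

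\subsection{Donaldson-Thomas invariants}
With the conventions of \cite[\S2.4]{mckay}, the virtual motive of the stack of $\ze$-semistable $J$-modules of dimension $\al$ is
$$A^\ze_\al=\mL^{\chi(\al,\al)}\frac{\Phi(R_\ze(\al),w)}{[G_\al]}.$$
For $\mu\in\cR$ put $A_{\ze,\mu}=1+\sum_{\mu_\ze(\al)=\mu}A^\ze_\al y^\al$. The universal series is $A_U=A_{0,0}$. If $Q$ is symmetric or $\ze$ is generic, then $\chi(\al,\be)=\chi(\be,\al)$ whenever $\al,\be$ have the same slope. In these cases the DT invariants are defined by
\begin{equation}\label{eq:DT}
A_{\ze,\mu}=\Exp\Bigg(\frac{\sum_{\mu_\ze(\al)=\mu}\Om^\ze_\al y^\al}{1-\cL^{-1}}\Bigg).
\end{equation}
For symmetric $Q$ we put $\Om_\al=\Om^0_\al$. The following is the symmetric case of the wall-crossing formula of \cite{moz,nagao}. We recall its proof, since we need it over finite fields and will use the argument again.

\begin{prp}\label{prp:HN}
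If $Q$ is symmetric, then $\Om^\ze_\al=\Om_\al$ for all $\ze$ and $\al$.
\end{prp}
\begin{proof}
Stratify $R(\al)$ by the type $(\al^1,\dots,\al^s)$ of the Harder-Narasimhan filtration \cite{reineke}. The stratum of this type is the bijective image of
$$G_\al\times_P\Big(\prod_pR_\ze(\al^p)\times\cA^e\Big),\qquad e=\sum_{p<r}\sum_{a:i\to j}\al^r_i\al^p_j,$$
where $P$ is the parabolic subgroup preserving the filtration. The trace of a block triangular matrix depends only on its diagonal blocks, so $w$ is the sum of the functions $w$ on the factors $R_\ze(\al^p)$. By \eqref{eq:TS}, the stratum contributes
\begin{equation}\label{eq:stratum}
\cL^{-\sum_{p<r}\chi(\al^r,\al^p)}\prod_p\frac{\Phi(R_\ze(\al^p),w)}{[G_{\al^p}]}
\end{equation}
to $\Phi(R(\al),w)/[G_\al]$. Since $\chi$ is symmetric, we obtain $A_U=\prod_\mu A_{\ze,\mu}$. Now apply $\Log$.
\end{proof}

\subsection{Fine moduli spaces}\label{sec:fine}
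Let $\ze$ be $\al$-generic. Then semistable representations of dimension $\al$ are stable. By \cite{king}, they have a smooth quasi-projective moduli space $\lM=\lM_\ze(Q,\al)$, which is empty or of dimension $1-\chi(\al,\al)$. It is projective over $\Spec k[R(\al)]^{G_\al}$, and $R_\ze(\al)\to\lM$ is a torsor under $G_\al/\Gm$.

Since $\al$ is indivisible, some character of $G_\al$ restricts to the identity on the scalars. Let $H$ be its kernel. Then $G_\al=H\times\Gm$. The group $H$ is a direct factor of a product of general linear groups, so $H$-torsors are Zariski locally trivial. In particular this applies to $R_\ze(\al)\to\lM$.

The action \eqref{eq:action} and the function $w$ descend to $\lM$. The critical locus of $w$ is the moduli space $\lM_\ze(J,\al)$ of stable $J$-modules, and its virtual motive is
\begin{equation}\label{eq:vir}
[\lM_\ze(J,\al)]_\vir=\mL^{\chi(\al,\al)-1}\Phi(\lM,w).
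\end{equation}
If $Q$ is symmetric, then Proposition \ref{prp:HN} and \eqref{eq:DT} give
\begin{equation}\label{eq:Om}
\Om_\al=(1-\cL^{-1})A^\ze_\al=\mL^{\chi(\al,\al)}\cL^{-1}\Phi(\lM,w),
\end{equation}
because no vector smaller than $\al$ has the slope of $\al$.

\section{Functions of weight one}\label{sec:weight}
Let $X$ be a smooth quasi-projective variety with an action of $\Gm$, and let $F$ be a connected component of the fixed locus. We use the following theorem of Bia\l ynicki-Birula \cite{bb}, extended to arbitrary fields by Hesselink \cite{hesselink}. The attracting set
$$X_F=\{x\in X\mid \lim_{t\to0}tx\in F\}$$
is a smooth locally closed subvariety. Zariski locally on $F$, the limit map $X_F\to F$ is equivariantly isomorphic to a projection $U\times V\to U$. Here $V$ is a representation of $\Gm$ isomorphic to the part of positive weights of $T_zX$, for $z\in F$. Let $d_F=\dim V$.

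\begin{prp}\label{prp:weight}
Assume that $\lim_{t\to0}tx$ exists for every $x\in X$, and let $f:X\to\cA^1$ have weight one. Then, in $K_0(\mathrm{Var}_k)$,
$$\Phi(X,f)=\sum_F\cL^{d_F}[F\cap\Crit f].$$
\end{prp}
\begin{proof}
By assumption the sets $X_F$ partition $X$. It is therefore enough to show that $\Phi(U\times V,f)=\cL^{d_F}[U\cap\Crit f]$ for every locally closed $U\subset F$ over which $X_F$ is trivial.

Write $V=\bigoplus_{n\ge1}V_n$ for the weight decomposition. The restriction of $f$ is a polynomial on $V$ with coefficients in $\mathcal O(U)$. All coordinates on $V$ have positive weights, so the only monomials of weight one are the coordinates on $V_1$. Hence
$$f(z,v)=\langle s(z),v_1\rangle$$
for a morphism $s:U\to V_1^*$.

At a fixed point $z$, the differential $df_z$ is equivariant. It therefore vanishes on all weight spaces of $T_zX$ other than that of weight one. This weight space is $V_1$, and the restriction of $df_z$ to it is $s(z)$. So $z$ is a critical point of $f$ on $X$ if and only if $s(z)=0$.

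Over $\{s=0\}$ the function $f$ vanishes identically, and this locus contributes $\cL^{d_F}[U\cap\Crit f]$. Stratify $\{s\ne0\}$ by the first non-zero coordinate of $s$. Over each stratum $S$, both $f^{-1}(0)$ and $f^{-1}(1)$ are isomorphic to $S\times\cA^{d_F-1}$, so their contributions cancel.
\end{proof}

Taking $X=R(\al)$, we recover the usual dimensional reduction \cite{morrison,nagao}
\begin{equation}\label{eq:red}
\Phi(R(\al),w)=\cL^{\sum_{(a:i\to j)\in I}\al_i\al_j}\,[R(J_0,\al)],
\end{equation}
where $R(J_0,\al)$ is the variety of representations of $(Q_0,Q_1\setminus I)$ satisfying the relations $\partial_aW$, $a\in I$.

\begin{rmr}
Weight one is essential. Over $\cF_q$, the value of $\Phi(X,f)$ is $\sum_x\psi(f(x))$, where $\psi$ is a non-trivial additive character, and this sum makes sense for any function. Let $q$ be odd and let $f=c(yz-1)+yx^2$ on $\cA^4$. This function has weight two if $x,c,y,z$ have weights $1,2,0,0$. Its critical locus is $\Gm$, but
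$$\sum\psi(f)=q\sum_{y\ne0}\sum_x\psi(yx^2)=q\big((q-1)-(q-1)\big)=0.$$
\end{rmr}

\section{Graded modules and effectivity}\label{sec:graded}
A \emph{grading} of a representation $M$ consists of decompositions $M_i=\bigoplus_{m\in\cZ}M_{i,m}$ such that $M_a(M_{i,m})\subset M_{j,m+\wt(a)}$ for each arrow $a:i\to j$. Its graded dimension vector is $\be=(\dim M_{i,m})\in\cN^{Q_0\times\cZ}$. We say that $\be$ refines $\al$ if $\al_i=\sum_m\be_{i,m}$ for all $i$. Define
\begin{equation}\label{eq:d}
d(\be)=\sum_{a:i\to j}\ \sum_{n<m+\wt(a)}\be_{i,m}\be_{j,n}-\sum_{i\in Q_0}\sum_{n<m}\be_{i,m}\be_{i,n}.
\end{equation}
This number does not change when the grading is shifted.

Let $\ze$ be $\al$-generic and let $\lM=\lM_\ze(Q,\al)$. The description of torus fixed points by gradings is standard, see Weist \cite{weist}. We need it in the following form.

\begin{lmm}\label{lmm:fixed}
Every point of $\lM$ has a limit as $t\to0$. The fixed locus is a finite disjoint union of open and closed subvarieties $F_\be$, indexed by the vectors $\be$ refining $\al$, up to shift. The geometric points of $F_\be$ are the stable representations admitting a grading of dimension $\be$. At each of them, the part of positive weights of the tangent space to $\lM$ has dimension $d(\be)$.
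\end{lmm}
\begin{proof}
The ring $k[R(\al)]^{G_\al}$ is non-negatively graded, so limits exist in its spectrum. They lift to $\lM$, which is projective over this spectrum.

Suppose that the class of $M$ is fixed. The fiber of $R_\ze(\al)\to\lM$ through $M$ is an $H$-torsor with a commuting action of $\Gm$. Hence there is a unique cocharacter $g:\Gm\to H$ with
$$g(t)M_ag(t)^{-1}=t^{\wt(a)}M_a,\qquad a\in Q_1.$$
Its weight spaces form a grading of $M$. Conversely, a grading defines a cocharacter of $G_\al$ satisfying these equations, and exactly one shift of it takes values in $H$. So the fixed points are the representations admitting a grading, and the grading is unique up to shift. The numbers $\be_{i,m}$ are the ranks of the weight subbundles of the equivariant vector bundles $R_\ze(\al)\times_Hk^{\al_i}$ on the fixed locus. Therefore they are locally constant.

The tangent space at $M$ is the cokernel of
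$$\bigoplus_{i}\End(M_i)\longrightarrow\bigoplus_{a:i\to j}\Hom(M_i,M_j),\qquad
(\varphi_i)\mapsto(\varphi_jM_a-M_a\varphi_i).$$
The action of $t$ on it is induced by \eqref{eq:action} followed by conjugation by $g(t)^{-1}$. On the right, the summand $\Hom(M_{i,m},M_{j,n})$ belonging to $a$ has weight $\wt(a)+m-n$. On the left, $\Hom(M_{i,m},M_{i,n})$ has weight $m-n$. The map is equivariant, and its kernel consists of the scalars, which have weight zero. Counting positive weights gives \eqref{eq:d}.
\end{proof}

Let $N_\be=F_\be\cap\lM_\ze(J,\al)$, with the reduced structure.

\begin{thr}\label{thr:main}
For any $\al$-generic $\ze$ we have, in $K_0(\mathrm{Var}_k)$,
$$\Phi(\lM,w)=\sum_\be\cL^{d(\be)}[N_\be].$$
The image of this class in $\lR$ vanishes if and only if $\lM_\ze(J,\al)$ is empty.
\end{thr}
\begin{proof}
The formula follows from Proposition \ref{prp:weight} and Lemma \ref{lmm:fixed}. By Remark \ref{rmr:eff}, the sum vanishes if and only if all $N_\be$ are empty. The subvariety $\lM_\ze(J,\al)\subset\lM$ is closed and $\Gm$-invariant, so it contains the limits of its points. It is therefore non-empty if and only if some $N_\be$ is non-empty.
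\end{proof}

In view of \eqref{eq:vir}, this proves Theorem \ref{A}. Applying \eqref{eq:Om} instead, we obtain Theorem \ref{B}(1).

\begin{crl}\label{crl:eff}
Let $Q$ be symmetric and $\al$ be indivisible. For every $\al$-generic $\ze$,
$$\Om^\circ_\al=\sum_\be\cL^{d(\be)-1}[N_\be].$$
In particular, $\Om^\circ_\al$ is effective, and it is non-zero if and only if there is a $\ze$-stable $J$-module of dimension $\al$.
\end{crl}

\begin{rmr}
The left hand side depends neither on $\ze$ nor on the cut. Taking leading terms, we see that the same is true for the maximum of $d(\be)+\dim N_\be$, and for the number of geometric components of the varieties $N_\be$ that attain it.
\end{rmr}

Over $\cC$, the numerical DT invariant of a moduli space is the Euler number specialization $e$ of its virtual motive, with $e(\cL^{\frac12})=1$.

\begin{crl}\label{crl:euler}
Let $k=\cC$ and let $\ze$ be $\al$-generic. Then the numerical DT invariant is, up to sign, the topological Euler number:
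$$e\big([\lM_\ze(J,\al)]_\vir\big)=(-1)^{\chi(\al,\al)-1}\,e\big(\lM_\ze(J,\al)\big).$$
\end{crl}
\begin{proof}
A variety with an action of $\cC^*$ has the same Euler number as its fixed locus, which in our case is $\coprod_\be N_\be$.
\end{proof}

\section{Framed representations and existence of modules}\label{sec:framed}
In this section we assume that $Q$ is symmetric or that $\ze$ is generic. Fix a slope $\mu$ and a vector $v\in\cN^{Q_0}$. By convention, the zero representation and the zero vector have slope $\mu$.

Form a quiver $Q'$ from $Q$ by adjoining a vertex $\infty$ and $v_i$ arrows $\infty\to i$ for each $i$. It has the same potential and the same cut. A representation of $Q'$ of dimension $(\al,1)$ is a pair $(M,s)$, where $M\in R(\al)$ and $s\in\bigoplus_i\Hom(k^{v_i},M_i)$.

Let $M$ be semistable of slope $\mu$. Its subrepresentations of slope $\mu$ are closed under intersections, so there is a smallest one, $M_s$, containing the image of $s$. Both $M_s$ and $M/M_s$ are semistable. We call $(M,s)$ \emph{generated} if $M_s=M$.

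The moduli spaces $\lH_\al$ of generated pairs are the smooth models of Engel and Reineke \cite{er}. They are instances of Section \ref{sec:fine}. Indeed, put $\theta(\ga)=\ze\cdot\ga-\mu|\ga|$ and define $\ze'$ by
$$\ze'\cdot(\ga,n)=\theta(\ga)+\eps\,(n|\al|-|\ga|),\qquad 0<\eps\ll1 .$$
Then $\ze'\cdot(\al,1)=0$, and $\ze'$ is $(\al,1)$-generic. A pair $(M,s)$ is $\ze'$-stable if and only if $\theta\le0$ on all subrepresentations of $M$ and $\theta<0$ on all proper subrepresentations containing the image of $s$. This says exactly that $M$ is semistable and $(M,s)$ is generated. So $\lH_\al=\lM_{\ze'}(Q',(\al,1))$, and Theorem \ref{thr:main} applies to the coefficients of
$$Z=\sum_{\mu_\ze(\al)=\mu}Z_\al y^\al,\qquad Z_\al=\mL^{\chi(\al,\al)}\Phi(\lH_\al,w).$$
The next formula is a version of the framed wall-crossing formula, cf.\ \cite{er,mckay}.

\begin{prp}\label{prp:framed}
We have
$$Z=\Exp\Bigg(\sum_{\mu_\ze(\al)=\mu,\ \al\neq0}\frac{\cL^{v\cdot\al}-1}{1-\cL^{-1}}\,\Om^\ze_\al y^\al\Bigg).$$
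\end{prp}
\begin{proof}
Stratify the space $R_\ze(\al)\times\cA^{v\cdot\al}$ of all pairs $(M,s)$ with semistable $M$ by the dimension vector $\ga$ of $M_s$. A point of this stratum is an extension of a semistable representation of dimension $\al-\ga$ by a generated pair of dimension $\ga$, and every such extension lies in the stratum. The generated pairs form a $G_\ga$-torsor over $\lH_\ga$. As in \eqref{eq:stratum}, we obtain
$$\cL^{v\cdot\al}\frac{\Phi(R_\ze(\al),w)}{[G_\al]}
=\sum_\ga\cL^{-\chi(\al-\ga,\ga)}\,\Phi(\lH_\ga,w)\frac{\Phi(R_\ze(\al-\ga),w)}{[G_{\al-\ga}]}.$$
The form $\chi$ is symmetric on vectors of slope $\mu$, so this means that $\cL^{v\cdot\al}A^\ze_\al=\sum_\ga Z_\ga A^\ze_{\al-\ga}$. In other words $Z=S(A_{\ze,\mu})/A_{\ze,\mu}$, where $S(y^\al)=\cL^{v\cdot\al}y^\al$. The substitution $S$ commutes with $\Exp$, and the claim follows from \eqref{eq:DT}.
\end{proof}

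\begin{thr}\label{thr:exist}
The dimension vectors of $\ze$-semistable $J$-modules of slope $\mu$ form the monoid generated by
$$\{\ga\neq0\mid\mu_\ze(\ga)=\mu,\ \Om^\ze_\ga\ne0\}.$$
\end{thr}
\begin{proof}
Let $\Sigma$ be the set of these dimension vectors. It is a monoid, because direct sums of semistable modules of equal slope are semistable. Let $\Sigma'$ be the monoid generated by the displayed set.

Choose $v$ with all $v_i>0$. The critical points of $w$ on $\lH_\al$ are the generated pairs $(M,s)$ in which $M$ is a $J$-module. If $\al\notin\Sigma$, there are none, and $Z_\al=0$ by Theorem \ref{thr:main}. Thus $Z$ is supported on $\Sigma$. Series supported on $\Sigma$ are closed under products and Adams operations, so $\Log Z$ is supported on $\Sigma$ as well. Since $\cL^{v\cdot\ga}-1$ is invertible for $\ga\ne0$, Proposition \ref{prp:framed} gives $\Sigma'\subset\Sigma$.

Conversely, let $M$ be a semistable $J$-module of dimension $\al$ and slope $\mu$. Choose $v\ge\al$ and a surjective $s$. Then $(M,s)$ is a critical point of $w$ on $\lH_\al$, and $Z_\al\ne0$ by Theorem \ref{thr:main}. By Proposition \ref{prp:framed}, the series $Z$ is supported on $\Sigma'$. Hence $\al\in\Sigma'$.
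\end{proof}

For generic $\ze$, the vectors of a given slope lie on one ray. So Theorem \ref{C} follows from Theorem \ref{thr:exist} and Proposition \ref{prp:HN}.

\section{Sharpness}\label{sec:sharp}
Both examples in this section satisfy the hypotheses of Mozgovoy's conjecture: the quiver is symmetric and there are two disjoint cuts.

\subsection{Indivisible dimension vectors}
\begin{thr}\label{thr:all}
For every variety $X$ there are a symmetric quiver with a potential and two disjoint cuts, an indivisible dimension vector $\al$, and an integer $m$, such that $\Om^\circ_\al=\cL^m[X]$.
\end{thr}
\begin{proof}
Replacing $X$ by a disjoint union of affine pieces, we may assume that it is given in $\cA^n$ by equations $f_1=\dots=f_r=0$, with $r\ge1$. Let $Q$ have vertices $0,1,\dots,r$, loops $x_1,\dots,x_n$ at $0$, and arrows $b_j:j\to0$ and $c_j:0\to j$ for $1\le j\le r$. Lift each $f_j$ to a non-commutative polynomial and put
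$$W=\sum_{j=1}^rc_j\,f_j(x_1,\dots,x_n)\,b_j.$$
The sets $\{b_j\}$ and $\{c_j\}$ are disjoint cuts.

Take $\al=(1,\dots,1)$ and $\ze=(r,-1,\dots,-1)$. Then $\ze$ is $\al$-generic, and a representation is stable if and only if all $c_j\ne0$. Normalizing $c_j=1$, we get $\lM=\cA^n\times\cA^r$ and $w=\sum_jb_jf_j(x)$. So $\Phi(\lM,w)=\cL^r[X]$, and $\Om^\circ_\al=\cL^{r-1}[X]$ by \eqref{eq:Om}.
\end{proof}

Taking for $X$ a curve of positive genus, we see that the polynomiality asserted by the conjecture fails too.

\subsection{Divisible dimension vectors}
Let $q$ be odd, let $D\in\cF_q$ be a non-square, and let $N\ge0$. Consider the quiver with one vertex and the loops
$$t,\ x_1,\ x_2,\qquad u_1,\dots,u_{N+2},\qquad c_1,\dots,c_{N+2}.$$
Put $\Lambda(u)=t^2u+2tut+ut^2-4Du$ and
$$W=\sum_{j=1}^2c_j\big(\Lambda(u_j)+t[t,x_j]^2u_j\big)+\sum_{j=3}^{N+2}c_j\Lambda(u_j).$$
The sets $\{c_j\}$ and $\{u_j\}$ are disjoint cuts. For large $N$, the main contribution to $\Om_2$ will come from the Galois conjugate eigenvalues $\pm\sqrt D$ of $t$.

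\begin{thr}\label{thr:neg}
The value of $\Om_2$ at $\cF_q$ is
$$\frac{(2q^2-1)^2-q^6}{q(q+1)}\,q^{2N}+C,$$
where $C$ does not depend on $N$. In particular, the values of $\Om_2$ and $\Om_2^\circ$ are negative for large $N$.
\end{thr}
\begin{proof}
Write $A_U=\sum_nA_ny^n$, and let $A_n(q^e)$ be the $e$-th component of $A_n$. We write $\equiv$ for equality up to terms independent of $N$. We have $\chi(n,n)=-(2N+6)n^2$. Applying \eqref{eq:red} to the cut $\{c_j\}$, we obtain
\begin{equation}\label{eq:An}
A_n(q)=\frac{q^{-n^2}}{\#\GL_n(\cF_q)}\sum_t\big(\#\ker\Lambda\big)^N\Big(\sum_x\#\ker\Lambda_x\Big)^2 .
\end{equation}
Here $t,x$ run over $\Mat_n(\cF_q)$, and $\Lambda$ and $\Lambda_x(u)=\Lambda(u)+t[t,x]^2u$ are regarded as operators on $\Mat_n(\cF_q)$. The same formula holds with $q^2$ in place of $q$. By \eqref{eq:DT}, the value of $\Om_2$ is
\begin{equation}\label{eq:Om2}
(1-q^{-1})\Big(A_2(q)-\tfrac12A_1(q)^2-\tfrac12A_1(q^2)\Big).
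\end{equation}

For $n=1$, both $\Lambda$ and $\Lambda_x$ are multiplication by $4(t^2-D)$. This is non-zero for all $t\in\cF_q$, and it vanishes for two elements $t\in\cF_{q^2}$. Hence $A_1(q)$ does not depend on $N$, and
\begin{equation}\label{eq:A1}
\tfrac12A_1(q^2)\equiv\frac{q^{-2}}{q^2-1}\,q^{2N}(q^4)^2=\frac{q^6}{q^2-1}\,q^{2N}.
\end{equation}

Let $n=2$, and let $t_1,t_2$ be the eigenvalues of $t$. The eigenvalues of $\Lambda$ are $(t_i+t_j)^2-4D$. As $t_1+t_2\in\cF_q$, we have $(t_1+t_2)^2\ne4D$. So $\Lambda$ is invertible unless the characteristic polynomial of $t$ is $T^2-D$. The matrices $t$ with invertible $\Lambda$ contribute terms independent of $N$. The remaining ones form a single conjugacy class, of size $\#\GL_2(\cF_q)/(q^2-1)$.

Fix $t$ in this class. Then $\Mat_2(\cF_q)=K\oplus K'$, where $K=\cF_q[t]\cong\cF_{q^2}$ consists of the matrices commuting with $t$, and $K'$ of those anticommuting with $t$. Both summands have dimension two and are preserved by left multiplication by $K$. The operator $\Lambda$ is zero on $K$ and equals $-4D$ on $K'$. Thus $\#\ker\Lambda=q^2$.

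Let $x'$ be the component of $x$ in $K'$. Then $[t,x]=2tx'$ has trace zero, so $[t,x]^2$ is a scalar $\nu\in\cF_q$. The kernel of $x'$ is invariant under $t$, which acts irreducibly on $\cF_q^2$. So $x'$ is either zero or invertible, and $\nu=0$ if and only if $x'=0$. The operator $\Lambda_x$ acts on $K$ by left multiplication by $\nu t$, and on $K'$ by left multiplication by the invertible element $\nu t-4D\in K$. Its kernel therefore has $q^2$ elements if $x'=0$, and one element otherwise. This gives
$$\sum_x\#\ker\Lambda_x=q^2\big(q^2+(q^2-1)\big).$$
Substituting into \eqref{eq:An}, we find
\begin{equation}\label{eq:A2}
A_2(q)\equiv\frac{(2q^2-1)^2}{q^2-1}\,q^{2N}.
\end{equation}

The formula follows from \eqref{eq:Om2}, \eqref{eq:A1} and \eqref{eq:A2}. For $q\ge3$ we have $(2q^2-1)^2<4q^4<q^6$. Finally, $\chi(2,2)$ is even, so $\Om_2$ and $\Om_2^\circ$ have the same sign.
\end{proof}

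\section{Loop double quivers and McKay quivers}\label{sec:mckay}
In this section $k=\cC$.

\subsection{Kac polynomials}
Let $\Gamma$ be a quiver with Euler form $\chi_\Gamma$, double $\overline\Gamma$ and preprojective algebra $\Pi$. Its loop double quiver $Q$ is $\overline\Gamma$ with an extra loop $l_i$ at each vertex, and it carries the potential
$$W=\sum_{(a:i\to j)\in\Gamma_1}(aa^*l_j-a^*al_i).$$
We use the cut $\{l_i\}$. The Jacobian algebra is $J=\Pi[l]$, where $l=\sum l_i$ is central of degree one. By \cite[Theorem 5.1]{mckay} we have $\Om_\al=a_\al(\cL)$, where $a_\al$ is the Kac polynomial of $\Gamma$.

Let $\ze$ be $\al$-generic. On a stable $J$-module $l$ acts by a scalar. If the module is graded, this scalar is zero, and the module is concentrated in one degree. So only one $\be$ contributes to Corollary \ref{crl:eff}, and $d(\be)=\sum\al_i^2$. We obtain
$$a_\al(\cL)=\cL^{\chi_\Gamma(\al,\al)-1}[\lM_\ze(\Pi,\al)],$$
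which is the formula of Crawley-Boevey and Van den Bergh \cite{cbvdb}.

Framed modules give a formula that involves all dimension vectors. Let $P_v=\bigoplus_i(\Pi e_i)^{v_i}$. For a sequence $\be=(\be_0\ge\be_1\ge\cdots)$ in $\cN^{\Gamma_0}$ that is eventually zero, let $\Quot_\be$ be the variety of chains of quotient $\Pi$-modules
$$P_v\twoheadrightarrow M_0\twoheadrightarrow M_1\twoheadrightarrow\cdots,\qquad \underline{\dim}\,M_m=\be_m.$$

\begin{crl}\label{crl:kac}
For any quiver $\Gamma$ and any $v\in\cN^{\Gamma_0}$,
$$\sum_\be\cL^{\sum_m\chi_\Gamma(\be_m,\be_m)}[\Quot_\be]\,y^{\sum_m\be_m}
=\Exp\Bigg(\sum_{\al\ne0}\frac{\cL^{v\cdot\al}-1}{1-\cL^{-1}}\,a_\al(\cL)y^\al\Bigg).$$
\end{crl}
\begin{proof}
The right hand side is the series $Z$ of Proposition \ref{prp:framed} for $\ze=0$. We compute its coefficients by Theorem \ref{thr:main}, placing the vertex $\infty$ in degree zero. A graded generated pair satisfying the relations of $J$ is a graded quotient of $P_v[l]$. Taking its homogeneous components identifies it with a point of $\Quot_\be$. Hence $[N_\be]=[\Quot_\be]$.

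Put $B(\al,\ga)=\sum_{(a:i\to j)\in\overline\Gamma_1}\al_i\ga_j$. This form is symmetric, and
$$\chi(\al,\al)=-B(\al,\al),\qquad \chi_\Gamma(\al,\al)=\al\cdot\al-\tfrac12B(\al,\al).$$
Formula \eqref{eq:d} gives $d(\be)=\sum_{n<m}B(\be_m,\be_n)+\sum_m\be_m\cdot\be_m$. For $\al=\sum\be_m$, the coefficient of $[\Quot_\be]$ in $Z_\al$ is therefore $\cL$ to the power
$$d(\be)-\tfrac12B(\al,\al)=\sum_m\chi_\Gamma(\be_m,\be_m),$$
as claimed.
\end{proof}

\subsection{McKay quivers}
Let $G\subset\SL_3(\cC)$ be finite. The algebra $\cC[x,y,z]\rtimes G$ is Morita equivalent to the Jacobian algebra of the McKay quiver, with a cubic potential induced by the volume form \cite{bsw}. This potential has a cut in each of the following two cases.
\begin{enumerate}
\item The representation $\cC^3$ is reducible. The arrows coming from a one-dimensional summand form a cut.
\item The group $G$ contains the center of $\SL_3(\cC)$. Central characters divide the vertices into three classes, which the arrows permute cyclically. The arrows leaving one class form a cut.
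\end{enumerate}
Theorems \ref{A} and \ref{C} hold for all these groups, including the non-abelian ones for which the crepant resolutions of $\cC^3/G$ contain compact surfaces.

Frame the quiver by one arrow at the trivial representation, denoted by $0$, and take $\ze=0$. The critical locus in $\lH_\al$ is then the scheme $\Hilb^\al$ of $G$-invariant ideals of $\cC[x,y,z]$ with quotient $\bigoplus_\rho\rho^{\al_\rho}$. Its virtual motive is the non-commutative DT invariant of $[\cC^3/G]$. Theorem \ref{thr:main} and Corollary \ref{crl:euler} give the following.

\begin{crl}
For $G$ as in \textup{(1)} or \textup{(2)}, every motivic non-commutative DT invariant of $[\cC^3/G]$ is a power of $-\cL^{\frac12}$ times an effective class. It is non-zero if and only if $\Hilb^\al$ is non-empty. The numerical invariant is $(-1)^{\chi(\al,\al)+\al_0}e(\Hilb^\al)$.
\end{crl}

Finally, let $G\subset\SL_2(\cC)$ have $r$ non-trivial irreducible representations. The McKay quiver is the loop double of an affine quiver $\Gamma$. Its Kac polynomials are $1$ on the set $\Delta_+^{\mathrm{re}}$ of positive real roots, $q+r$ on the positive multiples of the minimal imaginary root $\delta$, and zero otherwise. The variety $\Quot_\be$ parametrizes chains $\mathcal I_0\subset\mathcal I_1\subset\cdots$ of $G$-invariant ideals of $\cC[x,y]$. Corollary \ref{crl:kac} becomes
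\begin{multline*}
\sum_\be\cL^{\sum_m\chi_\Gamma(\be_m,\be_m)}[\Quot_\be]\,y^{\sum_m\be_m}\\
=\prod_{\al\in\Delta_+^{\mathrm{re}}}\prod_{j=1}^{\al_0}(1-\cL^jy^\al)^{-1}
\prod_{n\ge1}\prod_{j=1}^n(1-\cL^{j+1}y^{n\delta})^{-1}(1-\cL^jy^{n\delta})^{-r}.
\end{multline*}
Thus the product formula of \cite{mckay} for virtual motives is also an identity between ordinary motives. Taking Euler numbers, we get
$$\sum_\al e(\Hilb^\al)y^\al=\prod_{\al\in\Delta_+^{\mathrm{re}}}(1-y^\al)^{-\al_0}\prod_{n\ge1}(1-y^{n\delta})^{-(r+1)n}.$$
For cyclic $G$ this is Young's formula for coloured plane partitions \cite{young}. In general it is the unweighted form of the formula of Gholampour and Jiang \cite{gj}.

\end{document}
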